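\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{bem}[thm]{Remark}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\begin{document}

\title{A Birman--Schwinger proof of localization\\
at band edges with regular Floquet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Veseli\'c's theorem that a nonnegative Anderson-type
perturbation of a periodic Schr\"odinger operator has pure point spectrum near a
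lower band edge with regular Floquet eigenvalues. As in the original theorem,
the potentials may be unbounded and the single site potential need not have
compact support. The Birman--Schwinger principle turns the band edge into the
bottom of the spectrum of a lattice operator with independent diagonal entries.
For this operator the initial scale estimate follows by summing a difference
equation along a line. We use neither Lifshitz tails nor quantitative unique
continuation, and we quote no localization theorem.
\end{abstract}

\section{Introduction and results}\label{sec1}

\subsection*{Localization}

A random perturbation of a periodic Schr\"odinger operator is expected to create
pure point spectrum near the edges of the spectral bands. For internal edges the
first proofs \cite{BCH,KSSa,KSSb} required extreme values of the coupling
constants to be very unlikely. Veseli\'c \cite{V} removed this restriction for
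edges with regular Floquet eigenvalues, by means of Klopp's theorem on internal
Lifshitz tails \cite{Kl99}. The simplest later argument we know of is that of
Seelmann and T\"aufer \cite{ST}. It treats bounded periodic potentials and rests
on the scale-free quantitative unique continuation principle of \cite{NTTV}.
Both papers prove an initial scale estimate and refer to the literature for the
Wegner estimate and the multi scale analysis.

We prove the theorem of \cite{V} without these inputs. The idea is to compare the
random operator with the periodic one in which all coupling constants are
\emph{maximal}. The resulting Birman--Schwinger problem lives on $\ZZ^d$ and has
two advantages. First, the band edge becomes the bottom of the spectrum, so that
it suffices to bound a quadratic form from below. Second, each coupling constant
acts at one lattice site only, as a multiple of the identity, whatever the shape
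and range of the single site potential.

Below we state the theorem and Proposition~\ref{prop}, which collects the
properties of the lattice operator. Section~\ref{sec2} derives the theorem from
the proposition and describes related work. The proposition is proved in
Sections~\ref{sec3} and~\ref{sec4}. The appendix supplies the proofs of two
standard lemmata.

\subsection*{The model}

Let $p=2$ for $d\le3$, $p>2$ for $d=4$ and $p\ge d/2$ for $d\ge5$; we may take
$p$ finite. Write $|k|$ for the maximum norm and $C_k$ for the unit cube centred
at $k\in\ZZ^d$. On $\fh:=L^2(\RR^d)$ consider
\[
H_\omega:=H_0+\sum_{k\in\ZZ^d}\omega_k\,u(\cdot-k),\qquad H_0:=-\Delta+V_0 ,
\]
where $V_0\in L^p_{loc}(\RR^d)$ is real and $\ZZ^d$-periodic. The function
$u\ge0$ is bounded below by a positive constant on some open cube, and
\begin{equation}\label{udecay}
\|u\|_{L^p(C_k)}\le Ce^{-c|k|}.
\end{equation}
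Throughout, $C$ and $c$ are positive constants which depend only on the model and
may change from line to line. The $\omega_k$ are independent and have a common
bounded density with support $[0,\omega_{\max}]$. Rescaling $u$, we assume
$\omega_{\max}=1$. Constant couplings give the periodic operators
\[
H_t:=H_0+tU,\qquad U:=\sum_{k\in\ZZ^d}u(\cdot-k)\in L^p_{loc}(\RR^d).
\]

Let $W^r$ be the $L^2$-Sobolev space of order $r$. The potentials $V_0$ and $U$
are infinitesimally $\Delta$-bounded, so all these operators are self-adjoint on
$W^2$ and have form domain $W^1$. We also view them as bounded maps
$W^1\to W^{-1}$. The spectrum of $H_\omega$ is almost surely a non-random set
$\Sigma$ \cite{CL}, and
\begin{equation}\label{incl}
\sigma(H_t)\subset\Sigma\qquad\text{for } t\in[0,1].
\end{equation}
Indeed, $H_t$ has approximate eigenfunctions $\psi\in C_0^\infty$, and for any
$\varepsilon>0$ the event $\|(H_\omega-H_t)\psi\|<\varepsilon$ has positive
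probability. We assume that $0$ is a \emph{lower band edge preserved by the
perturbation}: for some $a,b>0$,
\begin{equation}\label{gap}
[0,a]\subset\sigma(H_0),\qquad [-b,0[\ \cap\ \Sigma=\emptyset .
\end{equation}

Let $\TT^d:=\RR^d/\ZZ^d$. The Floquet transform
$\psi_\theta(x):=\sum_ke^{-i\theta\cdot(x+k)}\psi(x+k)$ decomposes $H_t$ into the
operators
\[
H_t(\theta):=(-i\nabla+\theta)^2+V_0+tU\quad\text{on }L^2(\TT^d),\qquad
\theta\in[-\pi,\pi]^d .
\]
They have compact resolvent, and $\sigma(H_t)=\bigcup_\theta\sigma(H_t(\theta))$
\cite{RS}. The \emph{Floquet eigenvalues} $E_1(\theta)\le E_2(\theta)\le\dots$ of
$H_0(\theta)$ are continuous functions on $\RR^d/2\pi\ZZ^d$. They are called
\emph{regular at $0$} if each $E_n$ has a positive definite Hessian at each of its
zeros $\theta^*$. We only use the consequence that
$E_n(\theta)\ge c|\theta-\theta^*|^2$ near $\theta^*$.

\subsection*{Results}

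Here $\sigma_{pp}$ is the closure of the set of eigenvalues and $\sigma_c$ is the
continuous spectrum.

\begin{thm}[{\cite[Theorem 1.1]{V}}]\label{main}
Let $H_\omega$ be as above and let the Floquet eigenvalues of $H_0$ be regular at
$0$. Then there is $E_0>0$ such that almost surely
\[
[0,E_0]\subset\sigma_{pp}(H_\omega),\qquad
[0,E_0]\cap\sigma_c(H_\omega)=\emptyset .
\]
\end{thm}

To pass to the lattice, define
\[
J:W^1\to\ell^2(\ZZ^d;\fh),\qquad (J\psi)(k):=u^{1/2}\,\psi(\cdot+k).
\]
This map is bounded, since $\|J\psi\|^2=\int U|\psi|^2$. Let $v$ be multiplication
by the almost surely finite numbers $v_k:=(1-\omega_k)^{-1}\ge1+\omega_k$. Then
$H_\omega=H_1-J^*v^{-1}J$. For real $E\notin\sigma(H_1)$ put
\[
R_E:=(H_1-E)^{-1}:W^{-1}\to W^1,\qquad K_E:=JR_EJ^* .
\]
The \emph{Birman--Schwinger operator} $K_E$ is bounded, self-adjoint and
non-random. On finitely supported sequences,
\begin{equation}\label{BS}
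(H_\omega-E)R_EJ^*=J^*v^{-1}(v-K_E).
\end{equation}
Thus $v-K_E$ will take the place of $H_\omega-E$. For $\Lambda\subset\ZZ^d$ let
$\chi_\Lambda$ be the projection onto $\ell^2(\Lambda;\fh)$. We identify the range
of $\chi_k:=\chi_{\{k\}}$ with $\fh$ and write matrix entries as
$K_E(j,k):=\chi_jK_E\chi_k$. For finite $\Lambda$ set
\[
T_\Lambda(E):=\chi_\Lambda(v-K_E)\chi_\Lambda\quad\text{on }\ell^2(\Lambda;\fh).
\]

\begin{prp}\label{prop}
Under the assumptions of Theorem~\ref{main} there is $E_*>0$ with the following
properties.
\begin{enumerate}
\item[(a)] $\dist(0,\sigma(H_1))>E_*$.
\item[(b)] For $E\in[0,E_*]$ the entries $K_E(j,k)$ are compact and depend only on
$j-k$. Moreover $\|K_E(j,k)\|\le Ce^{-c|j-k|}$ and
$\|K_E-K_0\|\le\min\{CE,1/4\}$.
\item[(c)] Let $q>0$ and let $L\in\NN$ be sufficiently large, depending on $q$.
Then for all $E\in[0,1/L]$ and all $\Lambda\subset\ZZ^d$ with $\diam\Lambda\le4L$,
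\[
\PP\{T_\Lambda(E)\ge L^{-1/2}\}\ge1-L^{-q}.
\]
\end{enumerate}
\end{prp}

\begin{bem}\label{ucp}
Apart from textbook material, the only result we quote is qualitative unique
continuation \cite{JK}:
\emph{if $d\ge3$, $V\in L^{d/2}_{loc}(\RR^d)$, and $\psi\in W^2_{loc}(\RR^d)$
satisfies $|\Delta\psi|\le|V\psi|$ and vanishes on a non-empty open set, then
$\psi=0$.}
Adding dummy variables, one gets the same for $d\le2$ and $V\in L^2_{loc}$. It is
used once, in Lemma~\ref{lift}, and is not needed if $U>0$ almost everywhere.
\end{bem}

\section{Induction on scales and related work}\label{sec2}

In this section we assume Proposition~\ref{prop} and prove Theorem~\ref{main}.
For $E\in[0,E_*]$ write $K:=K_E$ and $G_\Lambda:=T_\Lambda(E)^{-1}$, extended by
zero outside $\Lambda$. All constants are uniform in $E$.

We need a Wegner estimate and a Simon--Wolff criterion, both proved in the
appendix. Let $J_0:=\chi_0J:W^1\to\fh$ be multiplication by $u^{1/2}$, and let
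$\mathcal H_c(H,I)$ be the continuous spectral subspace of $H$ belonging to an
interval $I$.

\begin{lem}\label{wegner}
For finite $\Lambda$ the inverse $G_\Lambda$ exists almost surely, and
$\EE\|G_\Lambda\|^r\le C|\Lambda|$ for $0<r\le1/2$.
\end{lem}

\begin{lem}\label{SW}
Fix $\omega$ and a bounded interval $I$. Suppose that for almost every $E\in I$
there is a bounded operator $\Psi:\fh\to W^1$ with $(H_\omega-E)\Psi=J_0^*$. Then
for almost every $\lambda\in\RR$ all $\psi\in\mathcal H_c(H_\omega+\lambda u,I)$
satisfy $u^{1/2}\psi=0$.
\end{lem}

The induction concerns a single number on each scale. With $s:=1/12$ let
\[
F(L):=\sup\bigl\{\EE\|G_\Lambda(j,k)\|^s\ \big|\ \diam\Lambda\le4L,\
j,k\in\Lambda,\ |j-k|\ge L\bigr\}.
\]
Let $B_L(k):=\{n\in\ZZ^d\mid |n-k|\le2L\}$. If $k\in A\subset B_L(k)$, then
\begin{equation}\label{leak}
\EE\|\chi_{B_L(k)^c}KG_A\chi_k\|^s\le CL^dF(L)+Ce^{-cL}.
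\end{equation}
To see this, bound the $s$-th power of the norm by
$\sum_{n\in A}\|\chi_{B_L(k)^c}K\chi_n\|^s\|G_A(n,k)\|^s$. For $|n-k|\ge L$ use
the definition of $F$. For $|n-k|<L$ the first factor is at most $Ce^{-cL}$, and
Lemma~\ref{wegner} applies to the second.

\begin{lem}\label{msa}
There is an integer $L_0\ge1/E_*$ such that $F(L_n)\le L_n^{-5d}$ for all
$E\in[0,1/L_0]$ and all $L_n:=5^nL_0$, $n\ge0$.
\end{lem}

\begin{proof}
\emph{Initial scale.} Let $L$ be large, $E\in[0,1/L]$, and $\Lambda,j,k$ as in the
definition of $F(L)$. Suppose first that $T_\Lambda(E)\ge L^{-1/2}$. By
Proposition~\ref{prop}(b), conjugation with the weight $n\mapsto e^{\xi\cdot n}$
changes $T_\Lambda(E)$ by at most $C|\xi|$ in norm, if $\xi\in\RR^d$ is small.
Take $\xi$ in the direction of $j-k$ with $C|\xi|=L^{-1/2}/2$. The conjugated
operator then has an inverse of norm at most $2L^{1/2}$, whence
$\|G_\Lambda(j,k)\|\le2L^{1/2}e^{-c\sqrt L}$. On the complementary event use the
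Cauchy--Schwarz inequality, Lemma~\ref{wegner} and Proposition~\ref{prop}(c) with
$q=12d$. For large $L$ this gives
\[
F(L)\le Ce^{-c\sqrt L}+CL^{-11d/2}\le L^{-5d}.
\]

\emph{Induction step.} Let $E\in[0,E_*]$, $\diam\Lambda\le20L$ and $j,k\in\Lambda$
with $|j-k|\ge5L$. For $n\in\{j,k\}$ put
\[
A_n:=\Lambda\cap B_L(n),\qquad D_n:=\chi_{\Lambda\setminus A_n}KG_{A_n}\chi_n .
\]
Since $T_\Lambda(E)G_{A_n}\chi_n=\chi_n-D_n$, we have
\begin{equation}\label{res}
G_\Lambda\chi_n=G_{A_n}\chi_n+G_\Lambda D_n .
\end{equation}
The sets $A_j$ and $A_k$ are at distance at least $L$. Applying (\ref{res}) for
$n=k$, and then its adjoint for $n=j$, we find
\[
G_\Lambda(j,k)=\chi_jG_\Lambda D_k
=\chi_jG_{A_j}KG_{A_k}\chi_k+D_j^*G_\Lambda D_k .
\]
Let $M:=\|G_\Lambda\|+\|G_{A_j}\|+\|G_{A_k}\|$. Then $\|D_n\|\le CM$, and therefore
\[
\|G_\Lambda(j,k)\|\le Ce^{-cL}M^2+C\bigl(\|D_j\|\,\|D_k\|\bigr)^{3/4}M^{3/2}.
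\]
The variables $\|D_j\|$ and $\|D_k\|$ are independent. By H\"older's inequality
with exponents $4/3$ and $4$,
\[
\EE\|G_\Lambda(j,k)\|^s\le Ce^{-cL}\,\EE M^{2s}
+C\bigl(\EE\|D_j\|^s\;\EE\|D_k\|^s\bigr)^{3/4}\bigl(\EE M^{6s}\bigr)^{1/4}.
\]
As $6s=1/2$, Lemma~\ref{wegner} and (\ref{leak}) yield
\begin{equation}\label{rec}
F(5L)\le CL^{2d}F(L)^{3/2}+Ce^{-cL}.
\end{equation}
For large $L$, the bound $F(L)\le L^{-5d}$ thus implies
$F(5L)\le CL^{-11d/2}\le(5L)^{-5d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $E\in I:=[0,1/L_0]$ and put
\[
\Lambda_n:=B_{L_n}(0),\qquad g_n:=G_{\Lambda_n}\chi_0,\qquad
r_n:=\chi_{\Lambda_n^c}Kg_n .
\]
Then $(v-K)g_n=\chi_0-r_n$, and $g_{n+1}-g_n=G_{\Lambda_{n+1}}r_n$ as in
(\ref{res}). By (\ref{leak}) and Lemma~\ref{msa}, $\EE\|r_n\|^s\le CL_n^{-4d}$. The
Cauchy--Schwarz inequality and Lemma~\ref{wegner} show that
\[
Y(\omega,E):=\sum_n\bigl(1+\|G_{\Lambda_{n+1}}\|\bigr)\|r_n\|
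\quad\text{satisfies}\quad
\EE Y^{s/2}\le C\sum_nL_n^{-3d/2}<\infty .
\]
(We set $Y=\infty$ if one of the inverses does not exist.) Whenever $Y<\infty$, the
$g_n$ converge in norm to some $g$, and $r_n\to0$. By (\ref{BS}), the operator
$\Psi:=v_0R_EJ^*g$ then solves $(H_\omega-E)\Psi=J_0^*$.

The function $Y$ is jointly measurable. By Fubini's theorem the hypothesis of
Lemma~\ref{SW} holds for almost every $\omega$. In particular, for almost every
$(\omega_k)_{k\ne0}$ it holds for at least one value of $\omega_0$. The law of
$\omega_0$ is absolutely continuous, and the projection onto
$\mathcal H_c(H_\omega,I)$ is measurable in $\omega$ \cite{CL}. So the lemma shows
that almost surely $u\psi=0$ for all $\psi\in\mathcal H_c(H_\omega,I)$. By
translation invariance the same is true for every $u(\cdot-k)$. Any such $\psi$
therefore satisfies
\[
\|H_1\psi\|=\|H_\omega\psi\|\le E_*\|\psi\| ,
\]
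and Proposition~\ref{prop}(a) forces $\psi=0$.

Together with (\ref{gap}) this shows that $\sigma_c(H_\omega)$ almost surely does
not meet $]-b,1/L_0[$. Since $[0,a]\subset\Sigma$ by (\ref{incl}), the theorem
holds with $E_0:=\min\{a,1/(2L_0)\}$.
\end{proof}

We now compare the argument with earlier ones and name the sources of its parts.

The role of Proposition~\ref{prop}(c) is played in \cite{V} by a bound on the
probability that a box Hamiltonian has an eigenvalue close to the edge. It is
deduced there from the Lifshitz asymptotics of \cite{Kl99}, through an
approximation theorem for the integrated density of states based on the
Helffer--Sj\"ostrand formula. Seelmann and T\"aufer \cite{ST} consider instead the
event that every subcube of logarithmic size contains a large coupling constant,
and lift the eigenvalues with the help of \cite{NTTV}. Our event in
Section~\ref{sec4} is of the same kind, but the lifting is done by the triangle
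inequality. For bounded $V_0$ and $d\ge2$ their result goes beyond
Theorem~\ref{main}: it needs no regularity, and for compactly supported $u$ it
gives dynamical localization. We do not reprove these statements.

The shift of the bands of $H_0+tU$, which is the content of Lemma~\ref{lift}, was
studied and used by Kirsch, Stollmann and Stolz \cite{KSSa}. Birman--Schwinger
operators enter the Wegner estimates of \cite{Kl95,HK}, and a different reduction
to a lattice model underlies \cite{Kl99}. Gebert and Rojas-Molina \cite{GR} bound
the symbol of a one-dimensional Laurent matrix from below by a product of
trigonometric factors, as we do in Lemma~\ref{lower}.

Induction on scales goes back to Fr\"ohlich and Spencer \cite{FS}, and the use of
two independent boxes is as in von Dreifus and Klein \cite{DK}. Inequality
(\ref{rec}) combines it with the fractional moments of \cite{AM,ASFH}. The
conjugation on the initial scale is that of Combes and Thomas \cite{CT}. Because
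the randomness in $v-K_E$ is diagonal, the modifications for long range potentials
developed in \cite{KSSb} are unnecessary. Lemma~\ref{wegner} is Wegner's estimate
\cite{W}, proved by Stollmann's monotonicity argument \cite{St}. Lemma~\ref{SW}
follows Simon and Wolff \cite{SW}, Howland \cite{H}, and Combes and Hislop
\cite{CH}.

\section{The Birman--Schwinger operator}\label{sec3}

In this section we prove parts (a) and (b) of Proposition~\ref{prop} and bound
$1-K_0$ from below. No probability is involved.

\begin{lem}\label{lift}
For $t\in\,]0,1]$ we have $0\notin\sigma(H_t)$.
\end{lem}

\begin{proof}
Otherwise $0$ is an eigenvalue of some $H_t(\theta)$. By analytic perturbation
theory \cite[Chapter XII]{RS} it lies on an eigenvalue branch of
$t'\mapsto H_{t'}(\theta)$ whose derivative at $t$ is $\langle\phi,U\phi\rangle$,
for a normalized $\phi\in\ker H_t(\theta)$. Remark~\ref{ucp}, applied to
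$e^{i\theta\cdot x}\phi(x)$, shows that this derivative is positive. So $H_{t'}$
has spectrum in $]-b,0[$ for $t'$ slightly smaller than $t$. This contradicts
(\ref{incl}) and (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}(a) and (b)]
Choose $E_*$ small. Then (a) follows from Lemma~\ref{lift}, and the bound on
$K_E-K_0$ from $R_E-R_0=ER_ER_0$. The H\"older and Sobolev inequalities give
\begin{equation}\label{sob}
\int_{C_k}|w|\,|\psi|^2\le C\|w\|_{L^p(C_k)}\|\psi\|^2_{W^1(C_k)} .
\end{equation}
By (\ref{udecay}) and (\ref{sob}), $J_0$ is a norm limit of multiplications by
bounded functions of compact support. Hence $J_0$ is compact by Rellich's theorem.
Now $K_E(j,k)$ is obtained by inserting the translation by $j-k$ into
$J_0R_EJ_0^*$, so it is compact and depends only on $j-k$.

For $f\in\ell^2(\ZZ^d;\fh)$ let $\hat f(\theta):=\sum_ke^{-i\theta\cdot k}f(k)$.
Directly from the definitions, $\widehat{J\psi}(\theta)=J(\theta)\psi_\theta$,
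where
\[
J(\theta):W^1(\TT^d)\to\fh,\qquad
(J(\theta)\phi)(x):=u(x)^{1/2}e^{i\theta\cdot x}\phi(x).
\]
Note that $J(\theta)^*J(\theta)=U$ for real $\theta$. In the Fourier
representation $K_E$ is multiplication by the $2\pi\ZZ^d$-periodic function
\[
\hat K_E(\theta)=J(\theta)\,(H_1(\theta)-E)^{-1}J(\bar\theta)^* .
\]
The three factors are analytic and bounded in a complex neighbourhood of
$[-\pi,\pi]^d$, uniformly in $E\in[0,E_*]$. For the outer ones this follows from
(\ref{udecay}) and (\ref{sob}). For the middle one it follows from (a) and a
Neumann series, because $H_1(\theta):W^1(\TT^d)\to W^{-1}(\TT^d)$ is a polynomial
in $\theta$. Hence the Fourier coefficients $K_E(k,0)$ decay exponentially.
\end{proof}

Regularity is used only in the next lemma. Let $e$ be the first unit vector of
$\ZZ^d$ and $(Sf)(k):=f(k+e)$.

\begin{lem}\label{lower}
There is a polynomial $Q(z)=\prod_{r=1}^m(z-\zeta_r)$ with $m\ge1$ and
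$|\zeta_r|=1$ such that
\[
\langle f,(1-K_0)f\rangle\ge c\,\|Q(S)f\|^2
\qquad\text{for all }f\in\ell^2(\ZZ^d;\fh).
\]
\end{lem}

\begin{proof}
Put $\gamma(\theta):=\min\{b,\dist(0,\sigma(H_0(\theta)))\}$. By continuity, each
Floquet eigenvalue lies either everywhere below $-b$ or everywhere in
$[0,\infty[$. Thus $\gamma=\min\{b,E_n\}$, where $E_n$ is the lowest one of the
second kind. By regularity the zeros of $\gamma$ are isolated, so there are
finitely many, say $\theta^1,\dots,\theta^m\in\RR^d/2\pi\ZZ^d$. Let
$\zeta_r:=e^{i\theta^r\cdot e}$. Regularity and compactness give
\begin{equation}\label{symbol}
\gamma(\theta)\ge c\min_r\dist(\theta,\theta^r)^2\ge c\,|Q(e^{i\theta\cdot e})|^2 .
\end{equation}
Since $S$ is multiplication by $e^{i\theta\cdot e}$ in the Fourier representation,
it remains to show that $\kappa:=\max\sigma(\hat K_0(\theta))$ satisfies
$1-\kappa\ge c\,\gamma(\theta)$.

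We may assume $\kappa>1/2$. By Proposition~\ref{prop}(b) the operator
$\hat K_0(\theta)$ is compact, so $\hat K_0(\theta)h=\kappa h$ for some $h\ne0$.
Let $\phi:=H_1(\theta)^{-1}J(\theta)^*h$. Then $J(\theta)\phi=\kappa h\ne0$ and
$H_1(\theta)\phi=\kappa^{-1}U\phi$, that is,
\[
H_t(\theta)\phi=0\qquad\text{with } t:=1-\kappa^{-1}\in\,]-1,1[ .
\]
Lemma~\ref{lift} excludes $t>0$. Hence $\kappa\le1$ and $|t|\le2(1-\kappa)$.
Relative boundedness gives, uniformly in $\theta\in[-\pi,\pi]^d$,
\[
\|U\phi\|\le\tfrac12\|H_0(\theta)\phi\|+C\|\phi\|\le\tfrac12\|U\phi\|+C\|\phi\| .
\]
Therefore
$\gamma(\theta)\|\phi\|\le\|H_0(\theta)\phi\|=|t|\,\|U\phi\|\le C(1-\kappa)\|\phi\|$.
\end{proof}

\section{Positivity near the lower band edge}\label{sec4}

It remains to prove Proposition~\ref{prop}(c). For $f$ supported in a finite set
$\Lambda$, Lemma~\ref{lower} and $v_k\ge1+\omega_k$ give
\begin{equation}\label{form}
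\langle f,T_\Lambda(0)f\rangle\ge c\sum_{k\in\ZZ^d}w(k),\qquad
w(k):=\omega_k\|f(k)\|^2+\|(Q(S)f)(k)\|^2 .
\end{equation}
On a line in direction $e$, the sequence $f$ is determined by $Q(S)f$ and $m$
consecutive values. The first term of $w$ controls such values wherever $m$
consecutive coupling constants are large.

Fix an integer $l\ge m$. We call a site $k$ \emph{anchored} if there is
$k'\in\{k,k-e,\dots,k-le\}$ such that $\omega_{k'+ne}\ge1/2$ for $n=0,\dots,m-1$.

\begin{lem}\label{line}
If every site of $\Lambda$ is anchored, then $T_\Lambda(0)\ge c\,l^{-2m-1}$.
\end{lem}

\begin{proof}
Let $f$ be supported in $\Lambda$. Put $f_0:=f$ and $f_r:=(S-\zeta_r)f_{r-1}$, so
that $f_m=Q(S)f$. Fix $k\in\Lambda$, take $k'$ as above, and let
\[
\alpha:=\max_{0\le n<m}\|f(k'+ne)\|,\qquad
M_r:=\max_{0\le n\le l}\|f_r(k'+ne)\| .
\]
For $1\le r\le m$ we have $\|f_{r-1}(k')\|\le2^m\alpha$. Since $|\zeta_r|=1$, we
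also have $\|f_{r-1}(j+e)\|\le\|f_{r-1}(j)\|+\|f_r(j)\|$ for every site $j$. Hence
$M_{r-1}\le2^m\alpha+lM_r$, and after $m$ steps
\[
\|f(k)\|^2\le M_0^2\le Cl^{2m}(\alpha^2+M_m^2)\le Cl^{2m}\sum_{|n|\le l}w(k+ne).
\]
Now sum over $k\in\Lambda$ and use (\ref{form}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}(c)]
The choices $k'=k-me,\,k-2me,\dots$ involve $\lfloor l/m\rfloor$ disjoint blocks of
coupling constants. So a given site fails to be anchored with probability at most
\[
\bigl(1-\PP\{\omega_0\ge1/2\}^m\bigr)^{\lfloor l/m\rfloor}\le Ce^{-cl}.
\]
Take $l:=\lceil(\log L)^2\rceil$ with $L$ large. With probability at least
$1-CL^de^{-cl}\ge1-L^{-q}$ all sites of $\Lambda$ are anchored. In that case
Lemma~\ref{line} and part (b) give, for $E\in[0,1/L]$,
\[
T_\Lambda(E)\ge c\,l^{-2m-1}-C/L\ge L^{-1/2}. \qedhere
\]
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{wegner}]
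The operators $K_0(k,0)$ are compact and have summable norms. So there is an
orthogonal projection $\Pi$ in $\fh$, of finite rank $N$, with
$\sum_k\|K_0(k,0)(1-\Pi)\|\le1/4$. Since $v\ge1$ and $\|K_E-K_0\|\le1/4$, the form
of $T_\Lambda(E)$ is at least $1/2$ on $\ell^2(\Lambda;\ker\Pi)$. This subspace has
codimension $N|\Lambda|$. Hence every point of $\sigma(T_\Lambda(E))$ below $1/2$
is one of the first $N|\Lambda|$ min-max values.

Let $\tau$ be one of these values. It is nondecreasing in each $v_k$, and it
increases by $2\delta$ when all $v_k$ do. Raise the $v_k$ by $2\delta$ one after
another, in a fixed order. If initially $|\tau|<\delta$, then at some site $k$ the
value of $\tau$ passes from $]-\infty,\delta[$ to $[\delta,\infty[$. Given $k$ and
the other variables, this confines $v_k$ to an interval of length $2\delta$. The
density of $v_k$ is bounded, because $dv_k/d\omega_k\ge1$. Summing over $k$ and
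$\tau$ we get
\[
\PP\{\dist(0,\sigma(T_\Lambda(E)))<\delta\}\le C|\Lambda|^2\delta
\]
for $\delta\le1/2$, and trivially for larger $\delta$. Thus $G_\Lambda$ exists
almost surely, and
\[
\EE\|G_\Lambda\|^{1/2}\le|\Lambda|+\int_{|\Lambda|}^\infty C|\Lambda|^2y^{-2}\,dy
\le C|\Lambda| .
\]
For $r<1/2$ use $y^r\le1+y^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{SW}]
Write $H^\lambda:=H_\omega+\lambda u$. Fix $\varphi\in C_0^\infty(\RR^d)$, and let
$\mu_\lambda$ be the spectral measure of $f:=J_0^*\varphi=u^{1/2}\varphi\in\fh$ for
$H^\lambda$. Let $\mathcal N\subset I$ be a Borel null set outside of which $\Psi$
exists.

\emph{Energies outside $\mathcal N$.} Suppose that $E\in I\setminus\mathcal N$ is
not an eigenvalue of $H^\lambda$. We have
\[
(H^\lambda-E)\Psi=J_0^*(1+\lambda J_0\Psi).
\]
If $h\ne0$ were in the kernel of $1+\lambda J_0\Psi$, then $\Psi h$ would be
nonzero, and hence an eigenfunction. As $J_0\Psi$ is compact, it follows that
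$1+\lambda J_0\Psi$ is invertible. So $f$ lies in the range of $H^\lambda-E$, that
is,
\[
\Gamma(E):=\int(y-E)^{-2}\,d\mu_\lambda(y)<\infty .
\]
But $I\cap\{\Gamma\le M\}$ is a $\mu_\lambda$-null set for each $M$. Indeed, it is
covered by $O(1/\varepsilon)$ intervals of length $\varepsilon$ which meet it, and
each of these has measure at most $M\varepsilon^2$. Thus on $I\setminus\mathcal N$
the measure $\mu_\lambda$ is carried by eigenvalues.

\emph{Energies in $\mathcal N$.} For $\im z>0$ the function
$\Phi(\lambda):=\langle f,(H^\lambda-z)^{-1}f\rangle$ is analytic and bounded on
$\{\im\lambda\le0\}$, because $u\ge0$ is infinitesimally $H_\omega$-bounded. By
Poisson's formula,
\[
\int\frac{d\bar\mu(y)}{y-z}=\Phi(-i),\qquad\text{where }
\bar\mu:=\int_\RR\mu_\lambda\,\frac{d\lambda}{\pi(1+\lambda^2)} .
\]
The vector $\eta:=(H_\omega-iu-z)^{-1}f$ satisfies
\[
\|J_0\eta\|^2\le|\im\langle f,\eta\rangle|\le|\Phi(-i)|\le\|\varphi\|\,\|J_0\eta\| .
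\]
Hence $|\Phi(-i)|\le\|\varphi\|^2$ for all $z$. A measure with bounded Borel
transform is absolutely continuous. So $\bar\mu(\mathcal N)=0$, and
$\mu_\lambda(\mathcal N)=0$ for almost every $\lambda$.

For these $\lambda$ we conclude that
$u^{1/2}\varphi\perp\mathcal H_c(H^\lambda,I)$. To finish, let $\varphi$ run
through a countable subset of $C_0^\infty(\RR^d)$ which is dense in $\fh$.
\end{proof}

\end{document}
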